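\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PE}{\mathbb{P}^{\mathcal E}}
\newcommand{\EE}{\mathbb{E}^{\mathcal E}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Andreoletti--Debs theorem\\
on entirely visited generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a recurrent random walk in random environment on a supercritical
Galton--Watson tree. Andreoletti and Debs showed that the largest generation
entirely visited by time $n$ is asymptotic to a constant times $\log n$, and
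found the constant in every recurrent regime. We give a short proof of their
full theorem. Two union bounds count the excursions needed to visit a
generation. Elementary moment inequalities for one recursive equation count the
excursions made before time $n$. We need no estimate on the maximal displacement
of the walk and no tail estimate for the additive martingale.
\end{abstract}

\section{Introduction and results}

\emph{The environment.} Let $(N,A_1,\dots,A_N)$ be a random vector, with $N$ a
non-negative integer. Starting from a root $\phi$, attach to each vertex $x$ an
independent copy $(N_x,A(x^1),\dots,A(x^{N_x}))$ of this vector, and give $x$
the children $x^1,\dots,x^{N_x}$. The resulting marked Galton--Watson tree is
the environment $\mathcal E$, with law $P$ and expectation $E$. We write $|x|$
for the generation of $x$, $\pa{x}$ for its parent, and $\cN$ for the event of
non-extinction. The root is given an extra parent $\pa{\phi}$.

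\smallskip\noindent
\emph{The walk.} Given $\mathcal E$, let $(X_n)$ be the Markov chain with
$p(\pa\phi,\phi)=1$ and
\[
 p(x,\pa x)=\frac1{1+\sum_{j}A(x^j)},\qquad p(x,x^i)=A(x^i)\,p(x,\pa x).
\]
Its law and expectation when started at $x$ are $\PE_x$ and $\EE_x$, and we omit
the subscript when $x=\phi$. Averaging $\PE$ over the environment gives
$\mathbb P$.

\smallskip\noindent
\emph{Assumptions.} Put $\psi(t):=\log E\big[\sum_{i=1}^NA_i^t\big]$. Throughout
the paper there are constants $N_0$ and $\eps_0\in(0,1)$ such that
\begin{equation}\label{hyp}
 N\le N_0,\qquad \eps_0\le A_i\le 1/\eps_0,\qquad \psi(0)>0 .
\end{equation}
Thus the tree is supercritical, and $\psi$ is finite, convex and analytic on
$\mathbb R$. These are the assumptions of \cite{AD}, except that we do not need
the $A_i$ to be non-degenerate or independent of $N$.

\smallskip\noindent
\emph{The recurrent cases.} Let $\chi:=\inf_{[0,1]}\psi$. By the criterion of
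Lyons and Pemantle \cite{LP}, see also Faraud \cite{F}, the walk is recurrent
when $\chi\le0$. We assume this from now on, which leaves four cases:
\begin{align}
 &\chi<0, \label{c1}\\
 &\chi=0\ \text{ and }\ \psi'(1)>0, \label{c2}\\
 &\chi=0\ \text{ and }\ \psi'(1)=0, \label{c3}\\
 &\chi=0\ \text{ and }\ \psi'(1)<0. \label{c4}
\end{align}
In the last case let $\kappa:=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$.

\smallskip\noindent
\emph{The largest visited generation.} The growth of $\max_{k\le n}|X_k|$ was
determined by Hu and Shi \cite{HS1,HS2} and by Faraud, Hu and Shi \cite{FHS}. It
is of order $\log n$ under \eqref{c1}, of order $(\log n)^3$ under \eqref{c2} or
\eqref{c3}, and $n^{1-1/\min(\kappa,2)+o(1)}$ under \eqref{c4}.

\smallskip\noindent
\emph{The largest entirely visited generation.} With
$\lo(z,n):=\sum_{k=1}^n\mathbf 1_{\{X_k=z\}}$ and $\sup\emptyset=0$, this is
\[
 R_n:=\sup\{\ell\ge1:\ \lo(z,n)\ge1\text{ for all }|z|=\ell\}.
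\]
Its growth involves two constants. The first is
\[
 \tg:=\sup\{a\in\mathbb R:\tilde J(a)>0\},\qquad\text{where}\quad
 \tilde J(a):=\inf_{t\ge0}\{\psi(-t)-at\}.
\]
The second is $\theta:=1$ under \eqref{c1}, \eqref{c2} or \eqref{c3}, and
$\theta:=1/\min(\kappa,2)$ under \eqref{c4}.

\begin{theorem}[Andreoletti and Debs \cite{AD}]\label{thm}
In all four cases, $\mathbb P$-a.s.\ on $\cN$,
\[
 \lim_{n\to\infty}\frac{R_n}{\log n}=\frac{\theta}{\tg}.
\]
\end{theorem}

Like \cite{AD}, we split the theorem into two statements. Let $T_\phi^m$ be the
time of the $m$th return to $\phi$, with $T_\phi^0=0$, and let
$\tilde R_m:=R_{T_\phi^m}$.

\begin{proposition}\label{p1}
$\mathbb P$-a.s.\ on $\cN$, $\ \tilde R_m/\log m\to1/\tg$.
\end{proposition}

\begin{proposition}\label{p2}
$\mathbb P$-a.s.\ on $\cN$, $\ \log\lo(\phi,n)/\log n\to\theta$.
\end{proposition}

\noindent
\emph{Earlier proofs.} For the lower bound in Proposition~\ref{p1} we keep the
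union bound of \cite{AD}. The upper bound is the longest part of that paper. It
uses two cuts of the tree, a decomposition of the trajectory and McDiarmid's
estimates \cite{McD}. We replace all this by a first-moment bound at a single
vertex.

Proposition~\ref{p2} is the deeper statement. In \cite{AD} it is drawn from
positive recurrence under \eqref{c1} and \eqref{c2}, from the main estimate of
\cite{FHS} under \eqref{c3}, and from the main results of \cite{HS1} under
\eqref{c4}. Finer information is now available. Under \eqref{c3}, Hu and Shi
\cite{HS3} find the asymptotics of the local time in probability, using a
reflecting barrier. Under \eqref{c4}, Kagan \cite{K} finds its scaling limit,
and Hu \cite{Hu} finds the tail of the return time up to constants.

Hu's paper is the closest to ours. The recursion \eqref{rec} comes from
\cite{HS1,Hu}, and \eqref{bal} and Lemma~\ref{up}(ii) are essentially in
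\cite{Hu}. There, and in Rousselin's work on conductances \cite{R}, the
recursion is compared in convex order with the additive martingale, and $\kappa$
enters through Liu's theorem \cite{Liu} on the tail of its limit. We instead take
moments in the recursion itself, and $\kappa$ enters only through the sign of
$\psi$. The main step is Lemma~\ref{up}(iii), which also serves in the other
three cases and which we have not found in earlier work. The inequalities behind
our moment bounds are familiar from multiplicative cascades. Superadditivity is
how Kahane and Peyri\`ere \cite{KP} rule out high moments, and \eqref{nev} is a
variant of an inequality of Neveu (see \cite{R}, and also
\cite[Lemma~3.2]{HS1}).

\smallskip
Section~\ref{s2} proves Proposition~\ref{p1}. Section~\ref{s3} proves
Proposition~\ref{p2} and the theorem. The appendix proves the two classical
facts used in Section~\ref{s2}, so that the only substantial results we quote
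are Cram\'er's theorem and the Kesten--Stigum theorem \cite{KS}. By the latter,
the size $Z_k$ of generation $k$ is such that $e^{-k\psi(0)}Z_k$ has a positive
limit $P$-a.s.\ on $\cN$. We use only the consequence that
\begin{equation}\label{Z}
 P\text{-a.s.\ on }\cN,\qquad Z_k\ge k\ \text{ for all large }k.
\end{equation}

The potential is the branching random walk defined by $V(\phi):=0$ and
$V(x):=V(\pa x)-\log A(x)$. We write $x_j$ for the ancestor of $x$ in generation
$j$, and $T_x$ for the hitting time of $x$. Finally $K:=1+N_0/\eps_0$, so that
$1/p(x,\pa x)=1+\sum_iA(x^i)\le K$.

\section{Proof of Proposition \ref{p1}}\label{s2}

Let $M_\ell:=\max_{|x|=\ell}V(x)$. The law of large numbers for branching random
walks (Section~\ref{a1}) states that $0<\tg<\infty$ and that, $P$-a.s.\ on $\cN$,
\begin{equation}\label{lln}
 M_\ell/\ell\to\tg .
\end{equation}
Fix a recurrent environment in $\cN$ that satisfies \eqref{lln}. The excursions
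from $\phi$ are i.i.d.\ under $\PE$. By the gambler's ruin formula
(Section~\ref{a2}), each of them visits a given vertex $x$ with $|x|\ge1$ with
probability
\begin{equation}\label{ruin}
 q(x):=\PE(T_x<T_\phi^1)=\frac{p(\phi,\pa\phi)}{\sum_{j=1}^{|x|}e^{V(x_j)}} .
\end{equation}
So $q_\ell:=\min_{|x|=\ell}q(x)$ lies between
$(K\ell)^{-1}\exp(-\max_{j\le\ell}M_j)$ and $\exp(-M_\ell)$, and \eqref{lln}
gives
\begin{equation}\label{ql}
 q_\ell=e^{-\tg\ell+o(\ell)} .
\end{equation}
Let $\mathcal C_\ell(m)$ be the event that the first $m$ excursions together
visit every vertex of generation $\ell$.

\subsection{Lower bound}

A union bound over the vertices of generation $\ell$ gives
\[
 \PE\big(\mathcal C_\ell(m)^c\big)\le N_0^\ell\,e^{-mq_\ell}.
\]
Take $a>\tg$ and $m=\lceil e^{a\ell}\rceil$. By \eqref{ql} the bound is summable
in $\ell$, so a.s.\ $\mathcal C_\ell(\lceil e^{a\ell}\rceil)$ holds for all large
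$\ell$. Hence $\tilde R_m\ge\lfloor a^{-1}\log m\rfloor$ for all large $m$. Let
$a\downarrow\tg$.

\subsection{Upper bound}

On $\mathcal C_\ell(m)$, one of the $m$ excursions visits a fixed vertex at which
the minimum $q_\ell$ is attained. Therefore
\[
 \PE\big(\mathcal C_\ell(m)\big)\le mq_\ell .
\]
Take $0<a<\tg$ and $m=\lfloor e^{a\ell}\rfloor$. By \eqref{ql} the bound is
summable in $\ell$. So a.s.\ there is $\ell_0$ such that, for $\ell\ge\ell_0$,
the event $\mathcal C_\ell(m)$ can hold only if $m>e^{a\ell}$. Hence
$\tilde R_m\le\max(\ell_0,a^{-1}\log m)$ for all $m\ge1$. Let $a\uparrow\tg$.
\qed

\section{From $\tilde R_m$ to $R_n$}\label{s3}

If $m=\lo(\phi,n)$, then $T_\phi^m\le n<T_\phi^{m+1}$, and so
$\tilde R_m\le R_n\le\tilde R_{m+1}$. Theorem~\ref{thm} thus follows from the two
propositions, and it remains to prove Proposition~\ref{p2}.

For $\lambda\in(0,1)$, with the convention $(1-\lambda)^\infty=0$, define
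\[
 \beta_\lambda(x):=1-\EE_x\Big[(1-\lambda)^{(1+T_{\pa x})/2}\Big],\qquad
 B_\lambda(x):=\sum_{i=1}^{N_x}A(x^i)\beta_\lambda(x^i).
\]
Conditioning on the first step gives
\[
 1-\beta_\lambda(x)=p(x,\pa x)(1-\lambda)
 +\sum_ip(x,x^i)\big(1-\beta_\lambda(x^i)\big)\big(1-\beta_\lambda(x)\big),
\]
which rearranges to
\begin{equation}\label{rec}
 \beta_\lambda(x)=\frac{\lambda+B_\lambda(x)}{1+B_\lambda(x)} .
\end{equation}
The variable $\beta_\lambda(x)$ depends only on the marked subtree rooted at $x$.
So, given the environment up to generation $k$, the $\beta_\lambda(x)$ with
$|x|=k$ are independent copies of $\beta_\lambda(\phi)$.

At the root we abbreviate $\beta=\beta_\lambda:=\beta_\lambda(\phi)$,
$\beta_i:=\beta_\lambda(\phi^i)$, $A_i:=A(\phi^i)$, $B:=\sum_iA_i\beta_i$ and
$Y:=\lambda+B$. Then \eqref{rec} and $1+B\le K$ give
\begin{equation}\label{basic}
 Y=\beta(1+B),\qquad \lambda\le\beta\le1,\qquad \beta\le Y\le K\beta .
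\end{equation}
Conditioning on the first step again,
\begin{equation}\label{b}
 b_\lambda:=1-\EE\Big[(1-\lambda)^{T_\phi^1/2}\Big]=p(\phi,\pa\phi)\,Y
 \in[\beta/K,\,K\beta].
\end{equation}
We work along the sequences $n_k:=2^{k^2}$ and $\lambda_k:=1/n_k$, $k\ge1$.

\begin{lemma}\label{key}
$P$-a.s.\ on $\cN$, $\ \log\beta_{\lambda_k}/\log\lambda_k\to\theta$.
\end{lemma}

The proof of this lemma does not use recurrence. In fact it reproves it, since
$\PE(T_\phi^1=\infty)\le b_\lambda$. We first show how the lemma is used.

\begin{proof}[Proof of Proposition \ref{p2}]
Fix an environment for which the limit in Lemma~\ref{key} holds. Let $n=n_k$ and
$\lambda=1/n$, so that $b_\lambda=n^{-\theta+o(1)}$ by \eqref{b}. The variable
$(1-\lambda)^{T_\phi^m/2}$ lies in $[0,1]$ and has mean $(1-b_\lambda)^m$. It is
at least $1/2$ if $T_\phi^m\le n$, and at most $e^{-1/2}<2/3$ otherwise. Since
$\{T_\phi^m\le n\}=\{\lo(\phi,n)\ge m\}$, Markov's inequality gives
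\[
 \PE\big(\lo(\phi,n)\ge m\big)\le2e^{-mb_\lambda},\qquad
 \PE\big(\lo(\phi,n)<m\big)\le3mb_\lambda .
\]
For $0<\eps<\theta$, take $m=\lceil n^{\theta+\eps}\rceil$ in the first bound and
$m=\lceil n^{\theta-\eps}\rceil$ in the second. Both are then summable in $k$, so
$\log\lo(\phi,n_k)/\log n_k\to\theta$ a.s. The limit extends to all $n$, because
$\lo(\phi,\cdot)$ is non-decreasing and $\log n_{k+1}\sim\log n_k$.
\end{proof}

We turn to Lemma~\ref{key}. Below, $C$ and $c$ denote positive constants that do
not depend on $\lambda$. For every $t>0$ the branching property gives
$E\big[\sum_i(A_i\beta_i)^t\big]=e^{\psi(t)}E[\beta^t]$. In particular, if
$\psi(1)=0$ then $E[B]=E[\beta]$, and taking expectations in
$\lambda+B=\beta+\beta B$ yields
\begin{equation}\label{bal}
 E[\beta B]=\lambda .
\end{equation}

\begin{lemma}\label{up}
\textup{(i)} If $\psi(1)<0$, then $E[\beta]\le C\lambda$.

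\noindent\textup{(ii)} If $\psi(1)=0$, then $E[\beta^2]\le2\lambda$.

\noindent\textup{(iii)} If $0<s\le1$, $s<t$ and $\psi(s)\le0<\psi(t)$, then
$E[\beta^t]\le C\lambda^s$.
\end{lemma}

\begin{proof}
For (i), note that $E[\beta]\le E[Y]=\lambda+e^{\psi(1)}E[\beta]$. For (ii), use
$\beta^2\le\beta Y\le\lambda+\beta B$ and \eqref{bal}.

For (iii), put $U:=\lambda^s+\sum_i(A_i\beta_i)^s$. Since $s\le1$ and
$\psi(s)\le0$,
\[
 \beta^s\le Y^s\le U\le K\qquad\text{and}\qquad E[U-\beta^s]\le\lambda^s .
\]
Let $r:=t/s>1$. Superadditivity of $u\mapsto u^r$, followed by the mean value
theorem, gives
\[
 \sum_i(A_i\beta_i)^t\le U^r\le\beta^t+rK^{r-1}(U-\beta^s).
\]
Taking expectations, $(e^{\psi(t)}-1)E[\beta^t]\le rK^{r-1}\lambda^s$.
\end{proof}

Let $\underline\theta$ and $\overline\theta$ be the lower and upper limits of
$\log\beta_{\lambda_k}/\log\lambda_k$. If $E[\beta^t]\le C\lambda^s$ and $a<s/t$,
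then $P(\beta>\lambda^a)\le C\lambda^{s-at}$, which is summable along
$(\lambda_k)$. Thus
\begin{equation}\label{mom}
 E[\beta^t]\le C\lambda^s\ \text{ for all }\lambda
 \quad\Longrightarrow\quad \underline\theta\ge s/t\quad P\text{-a.s.}
\end{equation}

\subsection{Case $\chi<0$, or $\chi=0$ and $\psi'(1)\ge0$}

Since $\beta\ge\lambda$, we have $\overline\theta\le1$. If $\psi(1)<0$, then
Lemma~\ref{up}(i) and \eqref{mom} give $\underline\theta\ge1$.

Otherwise $\chi\le0\le\psi(1)$, so $\psi$ has a largest zero $s$ in $(0,1]$. We
claim that $\psi(t)>0$ for $t>s$ close to $s$. If $s<1$, this holds because
$\psi(1)>0$ and $\psi$ has no zero in $(s,1]$. If $s=1$, then $\psi'(1)\ge0$, by
hypothesis when $\chi=0$ and by convexity when $\chi<0$. So $\psi\ge0$ on
$[1,\infty)$, and the claim follows because the zeros of the analytic function
$\psi$ are isolated. Lemma~\ref{up}(iii) and \eqref{mom}, with $t\downarrow s$,
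now give $\underline\theta\ge1$. This proves Lemma~\ref{key} under \eqref{c1},
\eqref{c2} and \eqref{c3}.

\subsection{Case $\chi=0$ and $\psi'(1)<0$}

By convexity, $\psi(1)=0$, $\psi<0$ on $(1,\kappa)$, and $\psi>0$ on
$(\kappa,\infty)$. Lemma~\ref{up}(ii) and \eqref{mom} give
$\underline\theta\ge1/2$. If $\kappa<\infty$, Lemma~\ref{up}(iii) with $s=1$ and
$t\downarrow\kappa$ gives $\underline\theta\ge1/\kappa$. Hence
$\underline\theta\ge\theta$. The opposite bound rests on the next lemma.

\begin{lemma}\label{low}
Let $1<t<\min(\kappa,2)$. There is $c\in(0,1)$ such that
$P(\beta_\lambda\ge c\lambda^{1/t})\ge c$ for all $\lambda\in(0,1)$.
\end{lemma}

\begin{proof}
Put $\mu:=E[Y]=\lambda+E[\beta]$. Since $u\mapsto u^{t-1}$ is subadditive,
\[
 Y^t=\lambda Y^{t-1}+\sum_iA_i\beta_iY^{t-1}
 \le\lambda Y^{t-1}+\sum_i(A_i\beta_i)^t+\sum_iA_i\beta_i\,(Y-A_i\beta_i)^{t-1}.
\]
Given $(N,A_1,\dots,A_N)$, the variable $Y-A_i\beta_i$ is independent of
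$\beta_i$ and has mean at most $K\mu$. Jensen's inequality and $\psi(1)=0$
therefore give
\begin{equation}\label{nev}
 E[Y^t]\le\lambda\mu^{t-1}+e^{\psi(t)}E[\beta^t]+E[\beta]\,(K\mu)^{t-1}
 \le e^{\psi(t)}E[Y^t]+K\mu^t .
\end{equation}
As $Y$ is bounded and $\psi(t)<0$, it follows that $E[Y^t]\le C\mu^t$. We use
this twice. First, $\beta\le\min(1,Y)\le Y^{t-1}$, so by \eqref{bal}
\[
 \lambda=E[\beta B]\le E[Y^t]\le C\mu^t .
\]
Second, by H\"older's inequality,
\[
 \mu/2\le E\big[Y\mathbf 1_{\{Y\ge\mu/2\}}\big]
 \le C^{1/t}\mu\,P(Y\ge\mu/2)^{1-1/t}.
\]
So, with probability bounded away from zero,
$\beta\ge Y/K\ge\mu/(2K)\ge(\lambda/C)^{1/t}/(2K)$.
\end{proof}

By Lemma~\ref{low} and the branching property,
\[
 P\Big(Z_k\ge k,\ \max_{|x|=k}\beta_{\lambda_k}(x)<c\lambda_k^{1/t}\Big)
 \le(1-c)^k .
\]
Moreover \eqref{rec} gives $\beta_\lambda(x)\ge(\eps_0/K)\beta_\lambda(x^i)$ for
every child $x^i$ of $x$. By the Borel--Cantelli lemma and \eqref{Z}, $P$-a.s.\
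on $\cN$ and for all large $k$,
\[
 \beta_{\lambda_k}\ge(\eps_0/K)^k\max_{|x|=k}\beta_{\lambda_k}(x)
 \ge c\,(\eps_0/K)^k\lambda_k^{1/t}.
\]
Since $\log\lambda_k=-k^2\log2$, this gives $\overline\theta\le1/t$. Letting
$t\uparrow\min(\kappa,2)$, we get $\overline\theta\le\theta$. This completes the
proof of Lemma~\ref{key}, and hence of Theorem~\ref{thm}. \qed

\section{Appendix}

Both facts below are classical, and we recall their usual proofs.

\subsection{The law of large numbers for the potential}\label{a1}

The limit \eqref{lln} is due to Hammersley \cite{Ham}, Kingman \cite{Kin} and
Biggins \cite{Big}.

Put $g:=\inf_{t>0}\psi(-t)/t<\infty$, and pick $s\in(0,1]$ with $\psi(s)\le0$.
Convexity gives $\psi(-t)\ge(1+t/s)\psi(0)$ for $t>0$, so $g>0$. If $a>g$, then
$\tilde J(a)<0$. If $a<g$, then $\psi(-t)-at$ is continuous and positive on
$[0,\infty)$ and tends to infinity, so $\tilde J(a)>0$. Hence $\tg=g$.

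Let $(S_\ell)$ be a random walk whose bounded steps have law
$e^{-\psi(0)}E\big[\sum_i\delta_{-\log A_i}\big]$. By induction on $\ell$,
\[
 u_\ell(a):=E\big[\#\{|x|=\ell:V(x)\ge a\ell\}\big]
 =e^{\ell\psi(0)}P(S_\ell\ge a\ell).
\]
Cram\'er's theorem \cite[Section~2.2]{DZ} states that
$\ell^{-1}\log P(S_\ell\ge a\ell)\to\inf_{t\ge0}\{\log E[e^{tS_1}]-at\}$. Here
this reads $\ell^{-1}\log u_\ell(a)\to\tilde J(a)$. If $a>\tg$, then $u_\ell(a)$
is summable, so a.s.\ $M_\ell<a\ell$ for all large $\ell$.

If $a<\tg$, fix $\ell$ with $u_\ell(a)>1$. Select the root, and for each selected
vertex $x$ select its descendants $y$ with $|y|=|x|+\ell$ and
$V(y)-V(x)\ge a\ell$. The selected vertices form a supercritical Galton--Watson
process. As $V$ has bounded increments, the survival of this process implies the
event $G:=\{\liminf_jM_j/j\ge a\}$, so $P(G)>0$. Now $G$ holds for the whole tree
as soon as it holds for the subtree rooted at some vertex. Hence
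$P(G^c,\,Z_k\ge k)\le(1-P(G))^k$, and by \eqref{Z}, $G$ holds a.s.\ on $\cN$.
\qed

\subsection{The gambler's ruin formula}\label{a2}

Fix $x$ with $|x|\ge1$. Let $h(z)$ be the sum of $e^{V(y)}$ over the common
ancestors $y\ne\phi$ of $z$ and $x$, where a vertex counts as its own ancestor,
and let $h(\pa\phi)=0$. The function $h$ is bounded and vanishes at $\phi$. It is
harmonic for the walk outside $\{\phi,x\}$, because
$A(x_{j+1})e^{V(x_{j+1})}=e^{V(x_j)}$. By recurrence and optional stopping at
$T_x\wedge T_\phi^1$,
\[
 q(x)h(x)=\EE[h(X_1)]=p(\phi,x_1)\,e^{V(x_1)}=p(\phi,\pa\phi),
\]
which is \eqref{ruin}. \qed

\end{document}
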